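\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A special case of Hadwiger's conjecture: a short proof]{A short proof of a special case of Hadwiger's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a graph with an even number $n$ of vertices and no stable set of size 3, and suppose that some set of pairwise touching edges contains an edge of every induced three-vertex path. Blasiak proved that $G$ then has a $K_{n/2}$ minor in which every vertex comes from a vertex or an edge of $G$. His theorem covers all graphs of even order with fractional clique covering number less than 3. We give a short proof that quotes only the matching theorems of K\H{o}nig and Tutte. The structural analysis in the original proof is replaced by a parity argument on triples and an argument on six vertices.
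\end{abstract}
\maketitle

\section{Introduction}

Two sets of vertices in a graph \emph{touch} if they share a vertex or are joined by an edge. A $K_t$ \emph{minor} is given by $t$ disjoint, connected, pairwise touching sets, called its \emph{prevertices}. We call the minor \emph{small} if each prevertex has one or two vertices.

Hadwiger \cite{H} conjectured in 1943 that every graph of chromatic number $t$ has a $K_t$ minor. A graph with $n$ vertices and no stable set of size 3 needs at least $n/2$ colors. For these graphs Seymour proposed the following statement, which is called SSH in \cite{B}.

\begin{conjecture}
Every graph with $n$ vertices and no stable set of size 3 has a small $K_{\lceil n/2\rceil}$ minor.
\end{conjecture}

A recent preprint of OpenAI \cite{O} gives counterexamples to Hadwiger's conjecture with no stable set of size 3. By a reduction of Plummer, Stiebitz and Toft \cite{PST}, it follows that SSH also fails in general. The question that remains is which graphs satisfy it.

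The main theorem of Blasiak \cite{B} says that SSH holds when $n$ is even and the edges can be labelled good and bad so that the good edges pairwise touch and every induced three-vertex path has a good edge. Such a labelling exists when the fractional clique covering number is less than 3. Chudnovsky and Seymour \cite{CS} later found $K_{\lceil n/2\rceil}$ minors in all graphs with no stable set of size 3 and with a clique of about $n/4$ vertices, but they use prevertices of size three. Further classes with small minors appear in \cite{CY} and \cite{CLWY}, and the latter also surveys the subject.

Blasiak gives two proofs of his theorem, and we know of no others. Both apply Tutte's theorem to the graph of good edges. They go on to determine how an odd antihole can meet the resulting components, to decompose components into pieces called dipoles, and to treat three further cases when there are more than two components. The first proof also classifies the graphs that arise when there are exactly two components. The second and shorter proof \cite[Corollary 3.3]{B} avoids this classification by relabelling edges.

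We prove the full theorem (Theorem \ref{main}) without the antiholes, the dipoles or the three cases. Several ideas are retained from \cite{B}: the reductions for dominating edges and small cutsets, the use of Tutte's theorem, the count that takes the larger half of each component, and the relabelling. The new ingredients are the proofs of Lemmas \ref{many} and \ref{two}. The first handles three or more components at once, by looking at triples that meet three of them. The second handles two components by looking at six vertices.

We end this section with notation. All graphs are finite and simple, $G=(V,E)$, and $n=|V|$. We write $u\sim v$ if $u$ and $v$ are adjacent, and we identify an edge with its set of ends. An edge is \emph{dominating} if it touches every vertex. A vertex or set is \emph{complete} to a set if all edges between them are present, and \emph{anticomplete} to it if none is. Two vertices are \emph{c-twins} if they are adjacent and have the same other neighbors. An \emph{antitriangle} is a stable set of three vertices, and $\mathfrak A$ is the class of graphs without one. As in \cite{CS}, a \emph{seagull} $xyz$ is an induced path with ends $x,z$ and middle vertex $y$. Results of \cite{B} are numbered as in its arXiv version.

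\section{First observations}

We use two standard theorems on matchings.

\begin{itemize}
\item (K\H{o}nig \cite{K}) A bipartite graph has a matching $M$ and a vertex set $Z$ meeting every edge, with $|M|=|Z|$.
\item (Tutte \cite{T}) A graph of even order with no perfect matching has a vertex set $S$ whose deletion leaves at least $|S|+2$ components of odd order.
\end{itemize}

Call a set of vertices a \emph{cluster} if it contains no seagull, and call it \emph{large} if it has at least $n/2$ vertices. For $G\in\mathfrak A$, a cluster is the union of two disjoint cliques, possibly empty, that are anticomplete to each other. So a large cluster is either a clique of size at least $n/2$ or the complement of a cutset of size at most $n/2$. The next lemma is therefore a form of \cite[Lemma 2.1]{B}; see also \cite{PST}.

\begin{lemma}\label{cluster}
If $G\in\mathfrak A$ has a large cluster, then it has a small $K_{\lceil n/2\rceil}$ minor.
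\end{lemma}

\begin{proof}
Let $L$ and $R$ be the two cliques of a largest cluster. As there is no antitriangle, every other vertex is complete to $L$ or to $R$. By symmetry we may assume that $|L|+|X|\ge n/2$, where $X$ is the set of vertices outside $L\cup R$ that are complete to $L$. Apply K\H{o}nig's theorem to the edges between $X$ and $R$, obtaining $M$ and $Z$. The vertices of $L$ and the edges of $M$ pairwise touch, so we are done if $|L|+|Z|\ge n/2$.

Otherwise $|Z|<|R|$ and $|Z|<|X|$. The set $(L\cup X)-Z$ is anticomplete to the nonempty clique $R-Z$, and so is itself a clique. These two cliques form a cluster of size $|L|+|R|+|X|-|Z|>|L|+|R|$, a contradiction.
\end{proof}

\section{Good and bad edges}

Suppose that each edge of $G$ is labelled \emph{good} or \emph{bad}, and let $G'$ be the graph on $V$ formed by the good edges. Blasiak's two conditions can be stated as follows.
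\begin{itemize}
\item \emph{Good edge axiom:} every two good edges touch in $G$.
\item \emph{Bad edge axiom:} no seagull has two bad edges.
\end{itemize}

They come from the following example \cite{B}. If $G$ has fractional clique covering number less than 3, then clearing denominators gives a list of $k$ cliques such that each vertex lies in more than $k/3$ of them. Among any three vertices, two share a clique, so $G\in\mathfrak A$. Let $I_v$ be the set of indices of the cliques containing $v$, and label an edge $uv$ good if $|I_u\cup I_v|>k/2$. Two good edges meet a common clique, and hence touch. If $xyz$ is a seagull, then $I_x\cap I_z=\emptyset$, so
\[
|I_x\cup I_y|+|I_y\cup I_z|\ \ge\ |I_x|+|I_y|+|I_z|\ >\ k ,
\]
and one of its edges is good. When $k$ is odd, the same labelling satisfies the axioms even if each vertex is only known to lie in at least $k/3$ of the cliques.

\subsection{Matching the good edges}

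\begin{theorem}[{Blasiak \cite[Theorem 3.1]{B}}]\label{main}
Let $G\in\mathfrak A$ with $n$ even. If the edges of $G$ can be labelled so that both axioms hold, then $G$ has a small $K_{n/2}$ minor.
\end{theorem}

A perfect matching of $G'$ would give the minor. We show that, apart from a large cluster, the only obstacle is that $G'$ may have exactly two components. We then remove this obstacle by making one more edge good. In both lemmas, $G$ is labelled as in the theorem.

Three vertices that span no good edge form neither an antitriangle nor a seagull. Hence
\begin{equation}\tag{$*$}\label{parity}
\text{a triple with no good edge spans an odd number of edges of $G$.}
\end{equation}

\begin{lemma}\label{many}
If $G'$ has no perfect matching, then $G'$ has exactly two components or $G$ has a large cluster.
\end{lemma}

\begin{proof}
Apply Tutte's theorem to $G'$, and let $C_1,\dots,C_m$ be the vertex sets of all the components of $G'\backslash S$. If $m=2$, then $S=\emptyset$ and we are done. So let $m\ge3$.

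Fix $i$, and choose a vertex $z\in C_j$ for some $j\ne i$. The neighbors of $z$ in $C_i$ form a clique by the bad edge axiom, and its non-neighbors in $C_i$ form a clique because $G\in\mathfrak A$. Let $A_i$ be one of these cliques with $|A_i|\ge\lceil |C_i|/2\rceil$.

Call a vertex \emph{uniform} if it is complete or anticomplete to $A_i$. Let $y$ and $y'$ lie in two different components other than $C_i$, and apply \eqref{parity} to $\{x,y,y'\}$ for each $x\in A_i$. We see that the neighborhoods of $y$ and $y'$ in $A_i$ are equal if $y\sim y'$ and complementary otherwise. So if $y$ is uniform, then so is $y'$. Uniformity thus passes from $z$ to every component other than $C_i$ and $C_j$, and then, since $m\ge 3$, back to all of $C_j$.

Do this for every $i$, and put $A=A_1\cup\dots\cup A_m$. Any two vertices of the same $A_i$ are c-twins in $G[A]$, and a seagull contains no c-twins. A seagull in $A$ would therefore meet three different components, and would have no good edge. So $A$ is a cluster. At least $|S|+2$ of the $C_i$ are odd, so
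\[
|A|\ \ge\ \sum_{i=1}^m\left\lceil \frac{|C_i|}{2}\right\rceil\ \ge\ \frac{(n-|S|)+(|S|+2)}{2}\ >\ \frac n2. \qedhere
\]
\end{proof}

\begin{lemma}\label{two}
Suppose that $G$ has no dominating edge and $G'$ has exactly two components. Then every edge $uv$ between the components touches every good edge $xy$ that lies in a seagull.
\end{lemma}

\begin{proof}
Suppose not. Choose the notation so that $yxz$ is a seagull and one component $P$ contains $x,y,u$ but not $v$. Let $w$ be a vertex that does not touch $xz$. The distinct vertices $z,u,v$ are non-neighbors of $y$, so $z$ is adjacent to $u$ and $v$. Thus $y,u,v$ all touch $xz$, and differ from $w$. Each of them shares a non-neighbor with $w$, namely $z$ or $x$, and so is adjacent to $w$. Hence
\[
xzu,\qquad ywu,\qquad zvw
\]
are seagulls. By the bad edge axiom, a seagull with both ends in $P$ has its middle vertex in $P$. This gives in turn $z\in P$, $w\in P$ and $v\in P$, a contradiction.
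\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$, the case $n=0$ being trivial. The hypotheses pass to induced subgraphs of even order. So if $G$ has a dominating edge, we delete its ends, apply induction, and add the edge as one more prevertex. We may therefore assume that $G$ has no dominating edge and, by Lemma \ref{cluster}, no large cluster. In particular $G$ is connected, since otherwise it consists of two cliques and $V$ is a cluster.

Relabel as bad every edge that lies in no seagull. Both axioms still hold. If $G'$ now has exactly two components, choose an edge of $G$ between them and relabel it good. This makes $G'$ connected, and the axioms still hold by Lemma \ref{two}. In either case the number of components of $G'$ is now different from two, so $G'$ has a perfect matching by Lemma \ref{many}. Its $n/2$ edges pairwise touch, and they are the required prevertices.
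\end{proof}

The labelling at the start of this section now gives the applications in \cite{B}; for the second, take $k=3$.

\begin{corollary}
Let $G\in\mathfrak A$ with $n$ even. If $G$ has fractional clique covering number less than 3, or if $V$ is the union of three cliques, then $G$ has a small $K_{n/2}$ minor.
\end{corollary}

\subsection{Keeping the labels fixed}

The proof of Theorem \ref{main} is complete, and does not depend on this subsection. Blasiak also determined what happens when relabelling is not allowed, and we show how to recover that result from Lemma \ref{many}. Step (1) below is a form of his dipole decomposition. To \emph{blow up} a graph is to replace its vertices by nonempty stable sets and its edges by complete bipartite graphs.

\begin{theorem}[{\cite[Theorem 3.2]{B}}]\label{fixed}
Let $G$ be labelled as in Theorem \ref{main}. If $G$ has no dominating edge, no large cluster and no perfect matching of good edges, then its complement $\overline G$ is a blown up Petersen graph.
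\end{theorem}

\begin{proof}
By Lemma \ref{many}, $G'$ has exactly two components $P$ and $Q$, which we call the sides.

\medskip\noindent
(1) \emph{Two vertices on one side are non-adjacent if and only if their neighborhoods on the other side are complementary. If they are joined by a bad edge, they are c-twins.}

\smallskip
Let $x,y\in P$. If $x\nsim y$, their neighborhoods in $Q$ are complementary by \eqref{parity}. Conversely, suppose that these neighborhoods are complementary. Then $x$ and $y$ have no common non-neighbor in $Q$. They have none in $P$ either, since that would make the two neighborhoods equal. No edge is dominating, so $x\nsim y$. Finally, if $xy$ is bad, then $x$ and $y$ have the same neighbors in $Q$ by \eqref{parity}, and hence are c-twins by the first assertion. This proves (1).

\medskip
On each side, keep just one vertex from each class of c-twins. Let $H$ be the subgraph of $\overline G$ induced by the vertices kept, so that $\overline G$ is a blown up $H$. From now on $P$, $Q$ and adjacency refer to $H$. The graph $H$ has no triangle, and any two non-adjacent vertices have a common neighbor. It has three more properties.
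\begin{itemize}
\item[(a)] Each vertex has at most one neighbor on its own side, and the ends of an edge within one side have complementary neighborhoods on the other. This follows from (1).
\item[(b)] Two vertices on one side have at most one common neighbor on the other. Otherwise, by (1), we get two good edges of $G$ that do not touch.
\item[(c)] $V(H)$ is not the union of two sets each inducing a complete bipartite or edgeless graph. Otherwise $V$ is the union of two clusters, and one of them is large.
\end{itemize}
By (c) we may assume that $P$ contains an edge $pp'$. Put $P_0=P-\{p,p'\}$. A vertex of $P_0$ has a common neighbor with each of $p$ and $p'$, so (a) and (b) give the following.

\medskip\noindent
(2) \emph{Each vertex of $P_0$ has exactly two neighbors in $Q$, one adjacent to $p$ and the other to $p'$.}

\medskip
Suppose that $Q$ also contains an edge $qq'$, and put $Q_0=Q-\{q,q'\}$. By (a) we may assume that $p\sim q$ and $p'\sim q'$, so these four vertices induce a 4-cycle. By (a), (2) and the analogue of (2) for $Q_0$, the edges between $P_0$ and $Q_0$ form a perfect matching of $P_0\cup Q_0$. Each matching edge $xy$, with $x\in P_0$, is of one of two types: $x\sim q$ and $y\sim p'$, or $x\sim q'$ and $y\sim p$. If two of them, $xy$ and $x'y'$, had the same type, then $x\nsim x'$ and $y\nsim y'$, and $x,y'$ would have no common neighbor. So there is at most one of each type. If there are two, say $xy$ and $x'y'$, then $x,x'$ have no common neighbor, so $x\sim x'$, and likewise $y\sim y'$. Thus $P_0\cup Q_0$ is empty or induces an edge or a 4-cycle, contrary to (c).

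So $Q$ is stable, and $P_0\neq\emptyset$ by (c). Let $T$ and $T'$ be the neighborhoods of $p$ and $p'$ in $Q$. They are nonempty by (2), and each pair in $T\times T'$ has exactly one common neighbor, which lies in $P_0$. If $|Q|=2$, then $H$ is a 5-cycle, contrary to (c). Hence each $x\in P_0$ has a non-neighbor in $Q$, and their common neighbor lies in $P_0$. Applying (a) and (2) to the resulting edge in $P_0$ gives $|T|=|T'|=2$. Therefore $|Q|=4$, and $P$ has six vertices, whose neighborhoods in $Q$ are the six pairs from $Q$. Two of them are adjacent exactly when their pairs are complementary. This is the Petersen graph.
\end{proof}

\section{Conclusions and open questions}

The proofs of Lemmas \ref{many} and \ref{two} do not use the good edge axiom. They therefore apply to any set of edges that contains an edge of every seagull, which is the setting of the medium edges in \cite[Section 3.2]{B}. In Theorem \ref{main} the good edge axiom serves only to turn the perfect matching into a minor.

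Like the proofs in \cite{B}, ours needs $n$ to be even. For odd $n$, deleting a vertex gives a small $K_{(n-1)/2}$ minor. A small $K_{(n+1)/2}$ minor must have a single vertex as one of its prevertices, and a vertex need not touch every good edge. We do not know whether the two axioms always force such a minor.

\end{document}
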